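\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ld}{\mathcal L}
\newcommand{\Lf}{\mathfrak L}
\newcommand{\Qf}{\mathfrak Q}
\newcommand{\gb}{\mathbf g}
\newcommand{\kb}{\mathbf k}
\newcommand{\mb}{\mathbf m}
\newcommand{\step}[1]{\medskip\noindent\underline{#1:}}

\begin{document}

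\title{Dynamical branes with induced gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local-in-time existence and geometric uniqueness, without symmetry, for the full equations of the Dvali--Gabadadze--Porrati braneworld model when the bending modes of the brane are not ghosts. We also show that the self-accelerating de~Sitter solution is a limit of solutions at which the linearized equations are ill-posed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In the model of Dvali, Gabadadze and Porrati (DGP) \cite{DGP}, our universe is a timelike hypersurface, the \emph{brane}, in a five dimensional vacuum spacetime, the \emph{bulk}, and the action contains an Einstein--Hilbert term for each of them. It is among the most studied modifications of General Relativity. Its cosmological solutions form a \emph{normal} and a \emph{self-accelerating} branch \cite{Def}, and much is known about their linear perturbations. Nevertheless, it has remained open whether the non-linear equations have a well-posed initial value problem. The obstacle is the junction condition. It is of second order along the brane, it has to determine the position of the brane, and in the usual gauges it couples the bending of the brane to components of the metric whose derivatives on the brane are not controlled by the energy.

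A free boundary problem with similar features was solved by Oliynyk \cite{Oli} in his work on relativistic liquid bodies. He replaces the equations by a larger system of wave equations, whose solutions are physical when certain constraints vanish. He then adds multiples of the constraints to the boundary conditions until the tangential derivatives in them occur antisymmetrically and the second order terms contribute a positive boundary energy, as for acoustic boundary conditions. A separate argument shows that the constraints propagate. We apply this strategy to the linearized DGP equations, on backgrounds that need not be solutions, and pass to the non-linear equations by a Nash--Moser iteration. The place of the Taylor sign condition is taken by the requirement that the bending modes are not ghosts; see Definition \ref{ngdef}.

Our main result, Theorem \ref{main}, states that smooth, compatible, ghost-free initial data have a solution that is unique up to isometry. The brane may carry matter, it need not be a mirror, and no symmetry or smallness is assumed. Its spatial sections are compact. Our second result, Theorem \ref{ill}, shows that the sign in the hypothesis cannot be dropped. Arbitrarily close to the self-accelerating de~Sitter solution, there are solutions at which the linearized equations satisfy no estimate with a finite loss of derivatives, although the bending mode still obeys a wave equation. Perturbations of frequency $|\xi|$ grow there like $\exp(c|\xi|^{1/3}t)$.

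\subsection{Related and prior work}
The bending mode, and the ghost on the self-accelerating branch, were analyzed in \cite{CGKP,LPR,NR}; see \cite{Koy} for a review. From Luty, Porrati and Rattazzi \cite{LPR}, we take the conformal shift of the brane metric in \eqref{kdef} and the gauge condition $Y=0$ of \eqref{cons}. Definition \ref{ngdef} is a geometric version of the positivity of the kinetic term studied in \cite{NR}. Well-posedness is known for weakly coupled Horndeski theories \cite{KR}, which include four dimensional approximations to the DGP model. These theories have no bulk. We know of no existence theorem for smooth data without symmetry for the model itself.

The initial boundary value problem (IBVP) for the vacuum equations was solved with gauge dependent boundary data in \cite{FN,KRSW}. Fournodavlos and Smulevici \cite{FS} treated umbilic boundaries, that is, mirror symmetric branes with neither matter nor induced gravity. The work closest to ours is that of An and Anderson \cite{AA}, who prescribe the induced metric under a signature condition on the Brown--York tensor. They split off the normal displacement of the boundary, obtain a wave equation for it from the Gauss equation, and use the Nash--Moser theorem. We use all three devices. In our problem, however, the induced metric is an unknown with its own Einstein equations. Growth with the exponent $1/3$ was found earlier for conformal boundary conditions; see \cite{LRSW}. The method of Section \ref{illsec} goes back to Lax \cite{Lax}.

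\subsection{Initial boundary value problem for branes with induced gravity}
Fix $n\geq 3$, a closed manifold $S$ of dimension $n-1$, and manifolds $\Sigma_1,\dots,\Sigma_N$, possibly non-compact, each with boundary $S$. The brane is $\Gamma=[0,\infty)\times S$, and $t$ denotes the first coordinate. A \emph{configuration} $\gb=(g_1,\dots,g_N,\gamma,\psi)$ consists of smooth Lorentzian metrics $g_i$ on $[0,\infty)\times\Sigma_i$ and $\gamma$ on $\Gamma$, together with matter fields $\psi$ on $\Gamma$, all defined near $t=0$. We require that the level sets of $t$ are spacelike and that each $g_i$ induces $\gamma$ on $\Gamma$. Let $\nu_i$ be the outward unit normal to $\Gamma$ for $g_i$, and set $K_i(X,X')=g_i(\nabla_X\nu_i,X')$ and $H_i=\tr K_i$. The field equations are
\begin{align}
\Ric(g_i)&=\Lambda_i g_i &&\text{in the bulk,}\label{dgp1}\\
G(\gamma)+(n-2)\sum_i b_i(K_i-H_i\gamma)&=\mathsf T(\gamma,\psi) &&\text{on $\Gamma$,}\label{dgp2}\\
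\Mc(\gamma,\psi)&=0 &&\text{on $\Gamma$,}\label{dgp3}
\end{align}
where $G$ is the Einstein tensor, and $\Lambda_i\in\mathbb R$ and $b_i>0$ are constants. A two-sided brane has $N=2$. The original mirror symmetric model has $n=4$, $N=1$, $\Lambda_1=0$ and crossover scale $r_c=1/(2b_1)$.

The matter fields are $\psi=(\varphi,v)$, where $\varphi$ is a collection of scalars and $v$ is a tensor field. Either may be absent. Writing $D$ for the connection of $\gamma$, we assume that
\begin{equation}\label{matter}
\Mc=(\Box\varphi-F_1,\;B^aD_av-F_2),\qquad \Div\mathsf T=F_3\Mc\quad\text{identically},
\end{equation}
where $\mathsf T$, $B^a$ and the $F_j$ are smooth covariant functions of $(\gamma,\varphi,d\varphi,v)$ on an open set of states, the $B^a$ are symmetric, and $B^a\xi_a$ is definite for timelike $\xi$. This covers a brane tension and scalar fields with any potential. It also covers barotropic perfect fluids with positive enthalpy density and sound speed in $(0,1]$, in the variables of \cite{Fra}.

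The \emph{initial data} of a configuration are the two fundamental forms of each $\{0\}\times\Sigma_i$, the angles at which these hypersurfaces meet $\Gamma$, and the values of $(\varphi,\tau\varphi,v)$ on $S=\{0\}\times S$. Here $\tau$ is the future unit normal of the level sets of $t$ within $\Gamma$, and $v$ is decomposed with respect to $\mathbb R\tau\oplus TS$. A \emph{formal solution} is a configuration that satisfies \eqref{dgp1}--\eqref{dgp3} to infinite order at $t=0$. Initial data are \emph{compatible} if they are the data of a formal solution, which is clearly necessary for a smooth solution to exist. An \emph{equivalence} is a collection of diffeomorphisms between neighborhoods of $\{0\}\times\Sigma_i$ in $[0,\infty)\times\Sigma_i$ that fix $\{t=0\}$ pointwise and agree with each other on $\Gamma$.

\begin{Def}\label{ngdef}
Let $A=(A_{ij})$ be the symmetric $N\times N$ matrix of bilinear forms
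\begin{equation}\label{Adef}
A_{ij}=\delta_{ij}b_i(H_i\gamma-K_i)+(n-1)b_ib_j\gamma .
\end{equation}
A formal solution is \emph{ghost-free} if, on $S$ and in the sense of symmetric matrices,
\begin{equation}\label{ng}
A(\tau,\tau)<0\quad\text{and}\quad A(X,X)>0\quad\text{for all $X\neq0$ in $T\Gamma$ orthogonal to $\tau$.}
\end{equation}
\end{Def}

By Lemma \ref{formal} below, this is a property of the initial data.

\begin{rem}\label{examples}
For $N=1$, condition \eqref{ng} holds whenever $K_1$ is small compared to $b_1$. For the spatially flat cosmologies on the normal branch of the original model, with Hubble rate $\mathsf h>0$, the eigenvalues of $K_1$ are $\mathsf h$ and $\mathsf h+\dot{\mathsf h}/\mathsf h$, and \eqref{ng} is the familiar inequality
\[
1+2r_c\mathsf h\Bigl(1+\frac{\dot{\mathsf h}}{3\mathsf h^2}\Bigr)>0 .
\]
For any $N$, it holds if each $K_i$ is close to a positive multiple of $\gamma$. It fails for the self-accelerating solution, where $K_1=-2b_1\gamma$. It also fails for a flat two-sided brane in Minkowski space, where $A$ is degenerate.
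\end{rem}

\subsection{Overview}
Section \ref{prelim} contains notation and reduces the problem to a collar of the brane. The wave formulation and its constraints are introduced in Section \ref{wave}, and the constraints are propagated in Section \ref{propsec}. In Section \ref{choice}, we fix the remaining freedom so that the linear theory of Appendix \ref{LWE} applies. The two main theorems are proved in Sections \ref{exist} and \ref{illsec}. Appendix \ref{DG} lists the variation formulas that we use.

\section{Preliminaries}\label{prelim}

\subsection{The residual and its identities}
For a $1$-form $V$ and a symmetric $2$-tensor $h$, we write $\delta^*V$ for the symmetrized covariant derivative, and we set $\beta h=\Div h-\frac12d\tr h$. These operators, like $\Box$, $\Div$ and $\tr$, refer to $g_i$ for bulk fields and to $\gamma$ for brane fields. A prime denotes linearization, and $\top$ denotes the part of a tensor tangent to $\Gamma$.

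With $\sigma=\mathsf T-\frac{1}{n-2}(\tr\mathsf T)\gamma$, put
\[
\Ec_i=\Ric(g_i)-\Lambda_ig_i,\qquad \Bc=\Ric(\gamma)+\sum_ib_i\bigl((n-2)K_i+H_i\gamma\bigr)-\sigma .
\]
The field equations say that the \emph{residual} $\Phi(\gb)=(\Ec_i,\Bc,\Mc)$ vanishes. We also define
\begin{equation}\label{Cdef}
\Cc_i=H_i^2-|K_i|^2+(n-1)\Lambda_i+2(n-1)\sum_jb_jH_j-\tr\sigma .
\end{equation}
By the Bianchi identity, \eqref{matter} and \eqref{GC}, every configuration satisfies
\begin{align}
\beta\Ec_i&=0,\label{id1}\\
\Cc_i&=2\Ec_i(\nu_i,\nu_i)-\tr\Ec_i+\tr\Bc,\label{id2}\\
\beta\Bc&=(n-2)\sum_ib_i\,\Ec_i(\nu_i,\cdot)^\top-F_3\Mc.\label{id3}
\end{align}

\subsection{Standard results}
Apart from the Cauchy problem for linear hyperbolic systems on $\Gamma$, we use the following facts.
\begin{enumerate}
\item[(S1)] Smooth solutions of the constraint equations on a manifold without boundary have smooth Einstein developments. Near the initial hypersurface, these are unique up to isometry and depend continuously on the data in $C^\infty_{\rm loc}$ \cite{CB}.
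\item[(S2)] Consider a smooth linear system with scalar principal part $\Box$. On a timelike boundary, prescribe either the unknown $f$, or $(\nu+c\tau)f$ with $c>0$. Smooth data that vanish for $t\leq0$ then yield a unique smooth solution that vanishes for $t\leq 0$, and it is supported in the causal future of the data. With the Dirichlet condition, or with no boundary, the same holds for a short time for semilinear systems \cite{Koch,KRSW,Sak}.
\item[(S3)] An analytic pair $(\gamma,K)$ with $H^2-|K|^2=R(\gamma)$ and $\Div K=dH$ is induced on $\{r=0\}$ by a unique analytic Ricci flat metric $dr^2+\gamma_r$, which depends analytically on parameters. This is the Cauchy--Kovalevskaya theorem for the Einstein equations.
\end{enumerate}

\subsection{Formal solutions}

\begin{lem}\label{formal}
Suppose two formal solutions have the same initial data, and $A(\tau,\tau)$ is invertible on $S$ for one of them. Then, after an equivalence, they agree to infinite order at $t=0$. If both are solutions, they can in addition be made equal near $t=0$ outside any given collar of $\Gamma$.
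\end{lem}
\begin{proof}
Extend $g_i$ smoothly across $\Gamma$, and use Gaussian normal coordinates based on $\{t=0\}$. In these coordinates, the spatial components of \eqref{dgp1} determine the Taylor series of $g_i$ at the points of $\Sigma_i$ from the data. Use Gaussian coordinates $(t,x^A)$ on the brane as well, and let $\iota_i$ be the inclusion of $\Gamma$ in the $i$th bulk, expressed in these coordinates. The data determine $\iota_i$ and $\partial_t\iota_i$ at $t=0$, and
\begin{equation}\label{emb}
\nabla_{\partial_t}\partial_t\iota_i=-K_i(\tau,\tau)\nu_i .
\end{equation}

Suppose that, for some $m\geq1$, the data determine the $t$-derivatives at $t=0$ of $\iota_i$ and $\varphi$ up to order $m$, and those of $v$ up to order $m-1$. Then $\gamma_{AB}$ is determined to order $m$, while $\nu_i$, $K_i(\partial_A,\cdot)$ and $\sigma$ are determined to order $m-1$. By \eqref{id2}, the equations $\Cc_i=0$ hold to infinite order. They are affine in the $K_j(\tau,\tau)$, with the invertible coefficient matrix $2b_i^{-1}A_{ij}(\tau,\tau)$, and this matrix involves only the spatial components of the $K_i$. Hence the $K_j(\tau,\tau)$ are determined to order $m-1$. Equations \eqref{emb} and \eqref{dgp3} now give the hypothesis for $m+1$.

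It follows that the maps which identify the Gaussian coordinates of the two formal solutions match all fields to infinite order at $t=0$. Moreover, each bulk map agrees on $\Gamma$ with the brane map to infinite order at $S$. We obtain an equivalence by correcting the bulk maps, inside the collar, by terms that vanish to infinite order at $t=0$. The last statement follows from (S1).
\end{proof}

\subsection{The collar, retarded fields and norms}\label{collar}
Fix a formal solution $\gb_0$. Identify a collar of $S$ in each $\Sigma_i$ with $S\times[0,3]$, where the last coordinate $r$ vanishes on $S$, and take it so thin that the level sets of $r$ are timelike for small $t$. Set
\[
\Omega_T=[0,T]\times S\times[0,3],\qquad \Gamma_T=[0,T]\times S,
\]
and denote the level sets of $t$ in them by $\Omega(t)$ and $\Gamma(t)$. Let $\varrho(r)$ be a cutoff that equals $1$ near $r=0$ and vanishes for $r\geq1$.

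Transplant the development (S1) of the interior of $\Sigma_i$ to $[0,\infty)\times\Sigma_i$ by matching its Gaussian coordinates with those of the metric $g_i$ of $\gb_0$. The resulting metric $\hat g_i$ agrees with $g_i$ to infinite order at $t=0$. After replacing $g_i$ by $\varrho g_i+(1-\varrho)\hat g_i$, we can therefore assume that $\gb_0$ is an exact solution outside $\{r<1\}$.

Extend $\gb_0$ smoothly to negative times. Choose $c_0$ large and then $T_0\leq1/c_0$ small, so that the level sets of $r-c_0t$ are spacelike for $|t|\leq T_0$. If $\gb_0$ is ghost-free, we also require \eqref{ng} for $|t|\leq T_0$. From now on, $0<T\leq T_0$.

A smooth field on $\Omega_T$ or $\Gamma_T$ is \emph{retarded} if it vanishes to infinite order at $t=0$ and, in the case of $\Omega_T$, vanishes for $r\geq1+c_0t$. We extend such fields by zero to $t<0$ and to $r>3$, and we write $|\cdot|_s$ for their $C^s$ norm. The interpolation, trace and Sobolev inequalities then hold with constants independent of $T$, and all constants below are independent of $T$ as well.

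A \emph{perturbation} is a retarded collection $\kb=(k_i,\dot\gamma,\dot\psi)$ with $k_i^\top=\dot\gamma$ on $\Gamma_T$ for all $i$. Our backgrounds have the form $\gb=\gb_0+\mb$, where $\mb$ is a perturbation with
\begin{equation}\label{small}
|\mb|_d\leq\delta_0 .
\end{equation}
Here $d$ is an integer that depends only on $n$ and may increase from one statement to the next, while $\delta_0$ is so small that the open conditions above hold uniformly for $\gb$. Note that $\Phi(\gb)$ is retarded.

\subsection{Components and lower order terms}
We extend $\nu_i$, $\tau$ and $\top$ to $\Omega_T$ by applying their definitions, for the metric $g_i$, to each level set of $r$. The components of tensors are then sections of bundles pulled back from $S$. We fix connections on these bundles, and write $Zf$ for the derivative of $f$ along $Z$. A $1$-form on $\Gamma(t)$ is identified with a $1$-form on $\Gamma$ that annihilates $\tau$. The superscript $S$ denotes restriction to $T\Gamma(t)$, and $d_S$ and $\Div_S$ are the operators of $\Gamma(t)$.

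The symbol $\Lf(\cdots)$ stands for any expression that is linear and algebraic in the listed quantities, with coefficients that are smooth functions of the point and of the derivatives of $\gb$ of order at most two. An argument without the index $i$ stands for all values of $i$.

\section{The wave formulation}\label{wave}

\subsection{Primary fields}
We want to solve the Newton equation $\Phi+\Phi'\kb=0$ up to an error that is quadratic in $\Phi$. The primary fields are
\[
U=(h_i,\chi,\zeta_i,\dot\psi),
\]
where $h_i$ and $\chi$ are symmetric $2$-tensors on $\Omega_T$ and $\Gamma_T$, respectively, and the functions $\zeta_i$ on $\Gamma_T$ are the bending modes. With $z=\sum_jb_j\zeta_j$, we recover $\kb=\kb[U]$ from
\begin{equation}\label{kdef}
k_i=h_i+\Ld_{\varrho\zeta_i\nu_i}g_i,\qquad \dot\gamma=\chi-2z\gamma,
\end{equation}
where $\Ld$ is the Lie derivative. We also set
\[
\omega_i=h_i(\nu_i,\cdot)^\top,\qquad q_i=h_i(\nu_i,\nu_i)+2nz+2H_i\zeta_i .
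\]

\subsection{Constraints}
The bulk and boundary constraints are
\begin{equation}\label{cons}
V_i=\beta h_i\qquad\text{and}\qquad Y=\beta\chi-(n-2)\sum_ib_i\omega_i .
\end{equation}
We abbreviate $V_i^\perp=V_i(\nu_i)$.

\subsection{The linear IBVP}
For a constant $\mu\geq0$, the wave formulation is
\begin{align}
\Ec_i+\Ec_i'h_i&=\delta^*V_i&&\text{in $\Omega_T$,}\label{w1}\\
h_i^\top&=\chi-2z\gamma-2\zeta_iK_i&&\text{on $\Gamma_T$,}\label{w2}\\
V_i^\top-Y+\mu V_i^\perp\tau^\flat&=0&&\text{on $\Gamma_T$,}\label{w3}\\
\Cc_i+\Cc_i'\kb&=0&&\text{on $\Gamma_T$,}\label{w4}\\
\Bc+\Bc'\kb&=\delta^*Y-(1+\mu)\sum_ib_iV_i^\perp\gamma&&\text{on $\Gamma_T$,}\label{w5}\\
\Mc+\Mc'\kb&=0&&\text{on $\Gamma_T$.}\label{w6}
\end{align}
By \eqref{normalvar}, equation \eqref{w2} says that $k_i^\top=\dot\gamma$. The constant $\mu$, and one more scalar boundary condition for each $i$, are still at our disposal.

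\begin{lem}\label{lin}
Assume \eqref{w2}, and let $\Zc_0=(h,\nu h^\top,\chi,\zeta,\dot\varphi,d\dot\varphi,\dot v)$. Then, on $\Gamma_T$,
\begin{align}
\Bc'\kb&=-\tfrac12\Box\chi+\delta^*Y-\sum_ib_i(\Div\omega_i)\gamma+\Lf(\Zc_0),\label{lin1}\\
b_i\Cc_i'\kb&=-2\sum_jA_{ij}^{ab}\bigl(D_aD_b\zeta_j+D_a\omega_{jb}\bigr)+\Lf(\Zc_0),\label{lin2}\\
V_i^\top-Y&=\nu_i\omega_i+2b_i^{-1}\sum_jA_{ij}d\zeta_j-\tfrac12dq_i+\Lf(h,\zeta).\label{lin3}
\end{align}
\end{lem}
\begin{proof}
By \eqref{Kvar} and \eqref{normalvar}, we have $K_i'k_i=-D^2\zeta_i-\delta^*\omega_i+\Lf(\Zc_0)$. The derivative of $b_i\Cc_i$ with respect to $K_j$ is $2A_{ij}$, and \eqref{lin2} follows.

In $\Bc'\kb$, the terms $D^2\zeta_i$ add up to $-(n-2)D^2z-(\Box z)\gamma$. By \eqref{conf}, this cancels $\Ric'(-2z\gamma)$. Applying \eqref{Ricvar} to $\chi$ then gives \eqref{lin1}.

Finally, \eqref{w2} and \eqref{Adef} imply that
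\begin{align*}
\beta h_i^\top&=\beta\chi+(n-2)dz-2K_id\zeta_i+H_id\zeta_i+\Lf(\zeta)\\
&=Y+2b_i^{-1}\sum_jA_{ij}d\zeta_j-d(nz+H_i\zeta_i)+\Lf(h,\zeta).
\end{align*}
Substituting this into \eqref{Vtan} gives \eqref{lin3}.
\end{proof}

\section{Constraint propagation}\label{propsec}

Let $\Qf$ denote any expression that is bilinear in $\Phi(\gb)$ and $U$, involves a bounded number of their derivatives, and has coefficients that depend smoothly on a bounded number of derivatives of $\gb$. In particular, $\Qf=0$ if $\gb$ is a solution.

\begin{thm}\label{cthm}
Suppose $\mu\geq0$ and $U$ solves \eqref{w1}--\eqref{w6}. Then
\begin{align}
\Box V_i&=\Lf(V_i)+\Qf&&\text{in $\Omega_T$,}\label{c1}\\
V_i^\top+\mu V_i^\perp\tau^\flat&=Y&&\text{on $\Gamma_T$,}\label{c2}\\
(\nu_i+\mu\tau)V_i^\perp&=\Lf(V)+\Qf&&\text{on $\Gamma_T$,}\label{c3}\\
\Box Y&=\Lf(V,\nu V^\top,dV^\perp,Y)+\Qf&&\text{on $\Gamma_T$.}\label{c4}
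\end{align}
If $\mu>0$, $U$ is retarded and \eqref{small} holds, then
\begin{equation}\label{quad}
|\Phi+\Phi'\kb|_0\leq C|\Phi|_d|U|_d .
\end{equation}
\end{thm}
\begin{proof}
\step{Bulk equation}
Linearizing \eqref{id1} gives $\beta(\Ec_i+\Ec_i'h_i)=\Qf$. Thus $\beta\delta^*V_i=\Qf$ by \eqref{w1}, and this is \eqref{c1} by \eqref{Ricvar}.

\step{Boundary conditions}
Equation \eqref{c2} is \eqref{w3}. By covariance, $\Ec_i'(\Ld_Xg_i)=\Ld_X\Ec_i$ for every vector field $X$, and so
\begin{equation}\label{Ek}
\Ec_i+\Ec_i'k_i=\delta^*V_i+\Qf .
\end{equation}
Add \eqref{id2} to its linearization, and insert \eqref{w4}, \eqref{w5} and \eqref{Ek}. The result is
\begin{align*}
0&=2\delta^*V_i(\nu_i,\nu_i)-\Div V_i+\Div Y+\Lf(V)+\Qf\\
&=\nu_iV_i^\perp-\Div(V_i^\top-Y)+\Lf(V)+\Qf .
\end{align*}
By \eqref{w3}, we have $-\Div(V_i^\top-Y)=\mu\tau V_i^\perp+\Lf(V)$, which proves \eqref{c3}.

\step{Equation for $Y$}
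Treating \eqref{id3} in the same way and using \eqref{w6}, we find that
\[
\beta\Bigl(\delta^*Y-(1+\mu)\sum_ib_iV_i^\perp\gamma\Bigr)=(n-2)\sum_ib_i\,\delta^*V_i(\nu_i,\cdot)^\top+\Qf .
\]
Since $2\delta^*V_i(\nu_i,\cdot)^\top=\nu_iV_i^\top+dV_i^\perp+\Lf(V)$, this is \eqref{c4}.

\step{The estimate}
Put $u_i=V_i^\top+\mu V_i^\perp\tau^\flat$, $p_i=V_i^\perp$ and $y=Y$. In \eqref{c4}, express $\nu V^\top$ in terms of $\nu u$ and $\nu p$, and eliminate $\nu p$ by \eqref{c3}. We obtain a system of the form \eqref{L1}--\eqref{L7}, with $c=\mu$, with $w$, $\zeta$ and $v$ absent, and with sources $\Qf$. Theorem \ref{LWthm} gives $|(V,Y)|_1\leq C|\Phi|_d|U|_d$. Now \eqref{quad} follows from \eqref{w5}, \eqref{w6} and \eqref{Ek}.
\end{proof}

\section{Choice of constraints}\label{choice}

In this section, $\gb_0$ is ghost-free. We decompose $h_i$ into
\[
p_i=h_i(\nu_i,\tau),\qquad w_i=\omega_i^S,\qquad u_i=\bigl(h_i^\top,\,h_i(\nu_i,\nu_i)+2p_i\bigr),
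\]
so that $\omega_i=w_i-p_i\tau^\flat$. We complete the wave formulation with the boundary condition
\begin{equation}\label{w7}
q_i+2p_i=0\quad\text{on $\Gamma_T$,}
\end{equation}
and we fix $\mu>0$ so that $\epsilon=\mu/(1+\mu)$ does not exceed the constant $\epsilon_0$ of Theorem \ref{LWthm}.

The reason for this choice is as follows. The boundary condition for $w_i$ will contain $d_Sp_i$, which the energy does not control. Adding $\mu V_i^\perp$ in \eqref{w3} puts $\epsilon\Div_Sw_i$ into the boundary condition for $p_i$, and these two terms form an antisymmetric pair. The same sign of $\mu$ makes \eqref{c3} dissipative.

\begin{lem}\label{nf}
The system \eqref{w1}--\eqref{w6}, \eqref{w7} is equivalent to a system of the form \eqref{L1}--\eqref{L7}, with $c=1$, $y=(\chi,\dot\varphi)$, $\dot v$ in place of $v$, and sources $\Lf(\Phi)$.
\end{lem}
\begin{proof}
By \eqref{Ricvar}, equation \eqref{w1} has the form \eqref{L1}. Equations \eqref{w2} and \eqref{w7} together have the form \eqref{L2}. Given these, the spatial part of \eqref{w3} is \eqref{L4}, by \eqref{lin3}.

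Since $\Div\omega_i=\Div_Sw_i-\tau p_i+\Lf(h)$, formulas \eqref{lin3} and \eqref{Vnor} give
\begin{align*}
(V_i^\top-Y)(\tau)&=(\nu_i+\tau)p_i+\Lf(h,\zeta,d\zeta),\\
V_i^\perp&=\Div_Sw_i-(\nu_i+\tau)p_i+\Lf(h,\nu u).
\end{align*}
The remaining part of \eqref{w3} is $(V_i^\top-Y)(\tau)=\mu V_i^\perp$, and it becomes \eqref{L3} on division by $1+\mu$. When it holds, the sum of the two displayed equations reads
\[
(1+\mu)V_i^\perp=\Div\omega_i+\tau p_i+\Lf(h,\nu u,\zeta,d\zeta).
\]
The terms $\Div\omega_i$ of \eqref{lin1} therefore cancel in \eqref{w5}, which becomes the $\chi$ component of \eqref{L6}.

By \eqref{lin2} and \eqref{id2}, equation \eqref{w4} is \eqref{L5}. Lastly, $\Mc'\kb$ contains at most one derivative of $\dot\gamma=\chi-2z\gamma$, so \eqref{w6} supplies the rest of \eqref{L6}, and \eqref{L7}.
\end{proof}

\begin{prop}\label{newton}
For every $\mb$ satisfying \eqref{small}, there is a perturbation $\kb$ such that, with $\Phi$ and $\Phi'$ evaluated at $\gb_0+\mb$,
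\begin{gather}
|\kb|_s\leq C_s\bigl(|\Phi|_{s+d}+|\mb|_{s+d}|\Phi|_d\bigr),\qquad s\geq0,\label{n1}\\
|\kb|_2\leq C|\Phi|_d,\qquad |\Phi+\Phi'\kb|_0\leq C|\Phi|_d^2 .\label{n2}
\end{gather}
\end{prop}
\begin{proof}
The coefficients of the system in Lemma \ref{nf} have $C^s$ norm at most $C_s(1+|\mb|_{s+2})$. Theorem \ref{LWthm} yields a retarded solution $U$, and both $U$ and $\kb=\kb[U]$ obey \eqref{n1}. After increasing $d$, we get \eqref{n2} from this bound and \eqref{quad}.
\end{proof}

\begin{prop}\label{stab}
Suppose $\gb=\gb_0$ is a ghost-free solution. Then every perturbation satisfies
\begin{equation}\label{stabest}
|\kb|_0\leq C\Bigl(|\Phi'\kb|_d+\sum_i|\beta k_i|_d+|\beta\dot\gamma|_d\Bigr).
\end{equation}
\end{prop}
\begin{proof}
We look for retarded vector fields $X_i$ on $\Omega_T$ and $Z$ on $\Gamma_T$ with
\begin{equation}\label{Xeq}
\beta\Ld_{X_i}g_i=0\quad\text{in $\Omega_T$},\qquad X_i^\top=Z\quad\text{on $\Gamma_T$},
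\end{equation}
for which the fields $U$ defined by
\[
h_i=k_i-\Ld_{X_i}g_i,\quad \zeta_i=X_i^\perp|_{\Gamma_T},\quad \chi=\dot\gamma-\Ld_Z\gamma+2z\gamma,\quad \dot\psi-\Ld_Z\psi
\]
satisfy \eqref{w7} and $Y=0$. Here $X_i^\perp=g_i(X_i,\nu_i)$. Written out, these two conditions are
\begin{align*}
(\nu_i+\tau)X_i^\perp&=\Lf(X,\nu X^\top)+\Lf(k),\\
\Box Z&=\Lf(X,\nu X^\top,dX^\perp,Z)+\beta\dot\gamma+\Lf(k).
\end{align*}
Together with \eqref{Xeq}, they form a system \eqref{L1}--\eqref{L7} for $u_i=X_i^\top$, $p_i=X_i^\perp$ and $y=Z$. Thus $X_i$ and $Z$ exist by Theorem \ref{LWthm}.

By \eqref{normalvar}, $U$ satisfies \eqref{w2}. The difference $\kb-\kb[U]$ is the Lie derivative of the solution $\gb$ along vector fields that equal $Z$ on $\Gamma_T$. Therefore $\Phi'\kb[U]=\Phi'\kb$, and likewise $\Ec_i'h_i=\Ec_i'k_i$. We also have $V_i=\beta k_i$ and $Y=0$. Hence, with the help of \eqref{id2}, $U$ solves the system of Lemma \ref{nf} with sources that are linear in $\Phi'\kb$, in the $\beta k_i$ and in their first derivatives. By Theorem \ref{LWthm}, any fixed norm $|U|_s$ is bounded by the right hand side of \eqref{stabest} once $d$ is large enough.

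To bound $Z$ and $X_i$, we note that they solve
\[
\beta\Ld_Z\gamma=\beta\dot\gamma-\beta(\chi-2z\gamma),\qquad \beta\Ld_{X_i}g_i=0,\qquad X_i|_{\Gamma_T}=Z+\zeta_i\nu_i .
\]
This is a Dirichlet problem whose data are now bounded, and one more application of Theorem \ref{LWthm} finishes the proof.
\end{proof}

\section{Local-in-time existence and uniqueness for the DGP equations}\label{exist}

\begin{thm}\label{main}
Suppose $n\geq3$, $N\geq1$, $b_i>0$, $\Lambda_i\in\mathbb R$, and the matter satisfies \eqref{matter}.
\begin{enumerate}[(i)]
\item Every smooth, compatible, ghost-free initial data set is induced by a smooth solution of \eqref{dgp1}--\eqref{dgp3}.
\item Any two smooth solutions with these data are related, near $t=0$, by an equivalence.
\item If a sequence of formal solutions converges in $C^\infty_{\rm loc}$ to a ghost-free one, then solutions with the same data can be chosen that, from some index on, are defined on a common neighborhood of $S$ and converge there in $C^\infty$.
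\end{enumerate}
\end{thm}
\begin{proof}
We use Moser's iteration with an approximate inverse, in the spirit of \cite{SR,Zeh}. Let $\gb_0$ be a formal solution with the given data, prepared as in Section \ref{collar}. Fix $d$ as in Proposition \ref{newton}, and set $\ell=d+2$ and $L=18\ell$.

\step{Smoothing operators}
Choose a function in $C_0^\infty(0,1)$ with integral one whose moments of orders $1,\dots,L$ vanish. Using a partition of unity on $S$, convolve with its rescaling to length $1/\theta$ in every coordinate. We orient the convolutions so that the value at $(t,r)$ involves only earlier times and larger values of $r$. This preserves retarded fields and requires no extension. We then restore the condition $k_i^\top=\dot\gamma$ by adding $\varrho\,(\dot\gamma-k_i^\top|_{\Gamma_T})$ to $k_i$. This last operation is bounded in every $C^s$ and fixes perturbations. For large $\theta$, we obtain operators $J_\theta$ on perturbations with
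\[
|J_\theta\kb|_{s+a}\leq C_{s,a}\theta^a|\kb|_s\quad(s,a\geq0),\qquad |\kb-J_\theta\kb|_2\leq C\theta^{2-L}|\kb|_L .
\]

\step{Existence}
Let $\theta_{j+1}=\theta_j^{3/2}$, $\mb_0=0$ and $\mb_{j+1}=\mb_j+J_{\theta_j}\kb_j$, where $\kb_j$ is given by Proposition \ref{newton} at $\mb_j$. Write $\Phi_j=\Phi(\gb_0+\mb_j)$. As long as $|\mb_j|_\ell\leq\delta_0$, the chain rule and \eqref{n1} give
\begin{equation}\label{high}
|\Phi_j|_s+|\kb_j|_s\leq C_s(1+|\mb_j|_{s+\ell}),\qquad 1+|\mb_{j+1}|_{s+\ell}\leq C_s\theta_j^\ell(1+|\mb_j|_{s+\ell}).
\end{equation}
We claim that, if $\theta_0$ is large and then $T$ is small, we have for all $j$
\begin{equation}\label{ind}
|\mb_j|_\ell\leq\sum_{j'<j}\theta_{j'}^{-1}\leq\delta_0,\qquad 1+|\mb_j|_{L+\ell}\leq\theta_j^{3\ell},\qquad |\Phi_j|_0\leq\theta_j^{-8\ell}.
\end{equation}
For $j=0$, this holds because $\Phi_0$ vanishes at $t=0$. Assume it for $j$. Then $|\Phi_j|_L+|\kb_j|_L\leq C\theta_j^{3\ell}$, and interpolation gives $|\Phi_j|_d\leq C\theta_j^{-7\ell}$. By \eqref{n2},
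\begin{equation}\label{low}
|\kb_j|_2\leq C\theta_j^{-7\ell},\qquad |\mb_{j+1}-\mb_j|_\ell\leq C\theta_j^{-6\ell}.
\end{equation}
By \eqref{high}, we have $1+|\mb_{j+1}|_{L+\ell}\leq C\theta_j^{4\ell}$. Since $\Phi$ is of second order, Taylor's formula gives
\[
|\Phi_{j+1}|_0\leq|\Phi_j+\Phi_j'\kb_j|_0+C|\kb_j-J_{\theta_j}\kb_j|_2+C|\kb_j|_2^2\leq C\theta_j^{-14\ell}.
\]
As $\theta_{j+1}^{3\ell}=\theta_j^{9\ell/2}$ and $\theta_{j+1}^{-8\ell}=\theta_j^{-12\ell}$, a large $\theta_0$ absorbs the constants, and \eqref{ind} follows for $j+1$.

Now let $s$ be arbitrary. For large $j$, we have $C_s\leq\theta_j^{\ell/2}$, and so \eqref{high} shows that $\theta_j^{-3\ell}(1+|\mb_j|_{2s+\ell})$ is eventually non-increasing. Thus $|\kb_j|_{2s}\leq C_s'\theta_j^{3\ell}$. Interpolating with \eqref{low} gives $|\kb_j|_s\leq C_s''\theta_j^{-2\ell}$. Consequently, $\mb_j$ converges in $C^\infty$ to a perturbation $\mb$ with $\Phi(\gb_0+\mb)=0$. Because $\mb$ is retarded, $\gb_0+\mb$ has the given data, and it equals the exact solution $\gb_0$ outside $\{r<2\}$. This proves (i).

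\step{Uniqueness}
Let $\gb$ and $\tilde\gb$ be two solutions, and apply Section \ref{collar} with $\gb_0=\gb$. By Lemma \ref{formal}, we may assume that $\tilde\gb-\gb$ is a perturbation for small $T$, and that the two solutions agree near $t=0$ outside the collar.

Let $\Xi$ be the wave map from $\tilde\gamma$ to $\gamma$ with the Cauchy data of the identity. Let $\Xi_i$ be the wave map from $\tilde g_i$ to a smooth extension of $g_i$, with the Cauchy data of the identity and the boundary values $\Xi$. The identity solves these semilinear problems up to retarded errors. By (S2), the wave maps exist for a short time and differ from the identity by retarded terms. In particular, they define an equivalence, and we push $\tilde\gb$ forward by it.

The difference $\kb=\tilde\gb-\gb$ is again a perturbation for small $T$, and the identity is now a wave map. The linear part of its tension field is, up to sign, $\beta k_i$ in the bulk and $\beta\dot\gamma$ on the brane. Hence $\beta k_i$ and $\beta\dot\gamma$ are quadratic in $\kb$, and so is $\Phi'\kb$. Proposition \ref{stab} and interpolation give
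\[
|\kb|_0\leq C|\kb|_{d+2}^2\leq C|\kb|_0|\kb|_{2d+4}.
\]
Since $|\kb|_{2d+4}\to0$ as $T\to0$ and $C$ is independent of $T$, we conclude that $\kb=0$ for small $T$. This proves (ii).

\step{Continuous dependence}
By (S1), the modification in Section \ref{collar} preserves the convergence of the formal solutions. From some index on, the numbers $\mu$, $\theta_0$ and $T$, and all the bounds in the existence proof, are uniform along the sequence. The solution in Theorem \ref{LWthm} depends continuously in $C^\infty$ on the coefficients and sources, by its estimates, its uniqueness and the Arzel\`a--Ascoli theorem. Each iterate $\mb_j$ therefore converges along the sequence. Since $\mb_j\to\mb$ uniformly along the sequence in every $C^s$, (iii) follows.
\end{proof}

\section{Ill-posedness on the self-accelerating branch}\label{illsec}

In this section, $N=1$, $\Lambda_1=0$, $\mathsf T=0$, there are no matter fields, and $S=(\mathbb R/2\pi\mathbb Z)^{n-1}$. We drop the bulk index and write $i=\sqrt{-1}$. The self-accelerating solution has a flat bulk and
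\begin{equation}\label{dS}
\gamma=-dt^2+e^{4bt}|dx|^2,\qquad K=-2b\gamma,\qquad A=-(n-1)b^2\gamma .
\end{equation}
Near it, $-A$ satisfies \eqref{ng}. Thus $A^{ab}D_aD_b$ is still a wave operator, and only its overall sign differs from the ghost-free case.

\begin{thm}\label{ill}
There is a family $\gb_\varepsilon$ of analytic solutions, defined on a fixed neighborhood of $S$ and analytic in $\varepsilon$, that reduces to \eqref{dS} at $\varepsilon=0$ and has the following property. For all small $\varepsilon\neq0$ and $T>0$, and for every $d$, there are perturbations $\kb_\lambda$ of $\gb_\varepsilon$ with
\[
\frac{|\Phi'\kb_\lambda|_d+|\beta k_\lambda|_d+|\beta\dot\gamma_\lambda|_d}{|\kb_\lambda|_0}\longrightarrow0\qquad\text{as $\lambda\to\infty$.}
\]
In other words, the estimate \eqref{stabest} fails whatever the loss of derivatives.
\end{thm}
\begin{proof}
\step{The background}
For functions $a_1(t)$ and $a_2(t)$, consider
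\[
\gamma=-dt^2+a_1^2(dx^1)^2+a_2^2\Bigl((dx^2+\varepsilon t^2dx^1)^2+\sum_{j\geq3}(dx^j)^2\Bigr),\qquad \xi=dx^1-\frac{dt}{a_1}.
\]
The $1$-form $\xi$ is closed and null. We define $K$ by the junction condition $\Bc=0$, so that $-bK$ is the Schouten tensor of $\gamma$, and we impose the two ordinary differential equations
\begin{equation}\label{ode}
\Cc=0,\qquad \Ric(\gamma)(\xi,\xi)=0 .
\end{equation}
For $\varepsilon=0$, they are solved by $a_1=a_2=e^{2bt}$. At this solution, $\Cc$ has the same derivative with respect to $(\ddot a_1,\ddot a_2)$ as
\[
R(\gamma)=2\frac{\ddot a_1}{a_1}+2(n-2)\frac{\ddot a_2}{a_2}+\cdots,
\]
while $a_1^2\Ric(\xi,\xi)=-(n-2)\ddot a_2/a_2+\cdots$. The omitted terms contain no second derivatives. Hence \eqref{ode} can be solved for $(\ddot a_1,\ddot a_2)$. With the initial values $a_j=1$ and $\dot a_j=2b$, we get a solution that is analytic in $(t,\varepsilon)$ near $(0,0)$.

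The Bianchi identity gives $\Div K=dH$, and $\Cc=\tr\Bc=0$ gives $H^2-|K|^2=R(\gamma)$. By (S3), we obtain a solution $\gb_\varepsilon$ with $g=dr^2+\gamma_r$ and $\nu=-\partial_r$, whose components depend only on $(t,r)$. In this proof, $r$ denotes the distance to the brane.

Writing $\gamma=-dt^2+\mathsf q$ and $\mathsf k=\frac12\mathsf q^{-1}\dot{\mathsf q}$, the spatial part of the Ricci endomorphism is $\dot{\mathsf k}+(\tr\mathsf k)\mathsf k$, and $\partial_t$ is an eigenvector. Since $\mathsf k^1{}_2=\varepsilon ta_2^2/a_1^2$, we have $\Ric(\xi,\partial_2)=\varepsilon(1+O(t))$, whereas $\xi(\partial_2)=0$. For $\varepsilon\neq0$ and small $t$, the covector $A\xi$ is therefore not a multiple of $\xi$. By \eqref{ode}, it is orthogonal to $\xi$. Consequently,
\begin{equation}\label{cross}
K(\xi,\xi)=A(\xi,\xi)=0,\qquad \gamma(A\xi,A\xi)>0 .
\end{equation}
The eigenvalue $\alpha$ of $A$ on $\partial_t$ is negative, by \eqref{dS}. We can thus define $\kappa(t)$ and $\Theta(t)$ by
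\begin{equation}\label{kappa}
\kappa^3=\frac{2\gamma(A\xi,A\xi)}{b\alpha},\quad \arg\kappa=-\frac\pi3,\qquad \dot\Theta=\frac i2a_1\kappa^2,\quad\Theta(0)=0 .
\end{equation}
Then $\operatorname{Re}\kappa>0$ and $\operatorname{Re}\dot\Theta>0$. This is where the sign of $A$ is used.

\step{Formal series}
For $\lambda\in\mathbb N$, let $\rho=\lambda^2r$ and
\[
\Psi=i\lambda^3\Bigl(x^1-\int_0^t\frac{dt'}{a_1}\Bigr)+\lambda\Theta-\kappa\rho .
\]
Let $\Sc^m$ be the space of formal series $e^\Psi\sum_{j\geq0}\lambda^{m-j}f_j(t,\rho)$, where the $f_j$ are smooth in $t$ and polynomial in $\rho$. For brane fields, we set $\rho=0$. Differential operators act on these series after Taylor expansion of their coefficients in $r=\lambda^{-2}\rho$.

We solve \eqref{w1}--\eqref{w5} with $\mu=0$, and with $q=0$ in place of \eqref{w7}. We take $\zeta=\lambda^{-1}\hat\zeta$ and $h,\chi,\hat\zeta\in\Sc^0$. By \eqref{cross}, we have $\gamma_r^{-1}(\xi,\xi)=O(r^2)$, so this term contributes only at the order $\lambda^2$ to $\Box$. Moreover, $\gamma(\xi,dt)=1/a_1$ and $A(\xi,dt)=\alpha/a_1$. After we use Lemma \ref{lin} and remove the factor $e^\Psi$ and the leading power of $\lambda$, the equations read
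\begin{gather}
(\partial_\rho^2-2\kappa\partial_\rho)h+\frac{2i}{\lambda a_1}\partial_th\equiv0,\qquad -\kappa^2\chi+\frac{2i}{\lambda a_1}\partial_t\chi\equiv0,\label{f1}\\
h^\top\equiv\chi,\qquad h(\nu,\nu)\equiv0,\qquad (\kappa-\partial_\rho)\omega+\frac{2i}{b}\hat\zeta A\xi\equiv0\qquad\text{at $\rho=0$,}\label{f2}\\
\alpha\Bigl(-\kappa^2+\frac{2i}{\lambda a_1}\partial_t\Bigr)\hat\zeta+iA(\xi,\omega)\equiv0\qquad\text{at $\rho=0$.}\label{f3}
\end{gather}
Here $\equiv$ omits terms of order $\lambda^{-1}$ that contain no $t$-derivative of the unknowns, and all terms of order $\lambda^{-2}$ or lower.

The operator $\partial_\rho^2-2\kappa\partial_\rho$ maps the polynomials onto themselves, and its kernel consists of the constants. These constants are fixed by \eqref{f2}. For any $\hat\zeta$, equations \eqref{f1}--\eqref{f2} therefore determine $h=\sum\lambda^{-j}h_j$ and $\chi=\sum\lambda^{-j}\chi_j$ recursively, with each coefficient a differential operator in $t$ applied to $\hat\zeta$. We find that $\chi_0=0$, and that the only non-zero part of $h_0$ is
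\[
\omega_0=-\frac{2i}{b\kappa}\hat\zeta A\xi,\qquad\text{for which}\qquad iA(\xi,\omega_0)=\alpha\kappa^2\hat\zeta
\]
by \eqref{kappa}. Modulo terms in which $\hat\zeta$ is not differentiated, the next order gives
\[
\partial_\rho\omega_1=\frac{i}{a_1\kappa}\partial_t\omega_0,\qquad \omega_1|_{\rho=0}=\frac{i}{a_1\kappa^2}\partial_t\omega_0 .
\]
Equation \eqref{f3} thus becomes $\sum_j\lambda^{-j}P_j\hat\zeta=0$, where the $P_j$ are differential operators in $t$ with
\[
P_0=0,\qquad P_1=\frac{3i\alpha}{a_1}\partial_t+\text{a smooth function}.
\]
Solving a sequence of linear ordinary differential equations, we obtain a formal solution $\hat\zeta$ whose leading coefficient $\hat\zeta_0$ vanishes nowhere.

\step{The constraints}
Equations \eqref{c1}--\eqref{c4} are differential consequences of \eqref{w1}--\eqref{w5}. They therefore hold for our formal series, with $\mu=0$ and $\Qf=0$. Suppose $(V,Y)\in\Sc^m$. By \eqref{c1}, the leading coefficient of $V$ is independent of $\rho$. The right hand side of \eqref{c4} lies in $\Sc^{m+3}$, while $\Box$ acts on the brane as $-\lambda^4\kappa^2$ to leading order. Hence $Y\in\Sc^{m-1}$. Then \eqref{c2} gives $V^\top\in\Sc^{m-1}$, and \eqref{c3} gives $V^\perp\in\Sc^{m-1}$. By induction, $V=0$ and $Y=0$.

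\step{Conclusion}
We have $\chi-2b\zeta\gamma\in\Sc^{-1}$. The same recursions produce $Z\in\Sc^{-2}$ and $X\in\Sc^{-1}$ with
\[
\beta(\chi-2b\zeta\gamma+\Ld_Z\gamma)=0,\qquad \beta\Ld_Xg=0,\qquad X|_{r=0}=\zeta\nu+Z .
\]
Set $k=h+\Ld_Xg$ and $\dot\gamma=k^\top$. This differs from \eqref{kdef} by a Lie derivative along a vector field tangent to $\Gamma$. Hence $\Phi'\kb$, $\beta k$ and $\beta\dot\gamma$ vanish as formal series, and on the brane
\[
k(\nu,\partial_1)=e^\Psi\bigl(i\lambda^2\hat\zeta_0+O(\lambda)\bigr).
\]
Truncate $k$ at a high order. Multiply it by a cutoff in $r$ that equals $1$ near the brane, and by a cutoff in $t$ that vanishes near $0$ and equals $1$ on $[T/2,T]$. This gives a complex perturbation $\kb_\lambda$ with $|\kb_\lambda|_0\geq c\lambda^2E_\lambda$, where $E_\lambda=e^{\lambda\operatorname{Re}\Theta(T)}$.

If the order of truncation is high enough, the truncation errors are $O(E_\lambda)$ in $C^d$. The errors caused by the cutoffs are exponentially small compared to $E_\lambda$, because $\operatorname{Re}\kappa>0$ and $\operatorname{Re}\Theta$ is strictly increasing. The real or the imaginary part of $\kb_\lambda$ then has the required property.
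\end{proof}

\begin{rem}
Theorem \ref{ill} concerns the linearized equations. The growth is not caused by the gauge in \eqref{stabest}, since that gauge is reached by solving a wave equation on the brane and a Dirichlet problem in the bulk, both of which are well-posed for any $A$. The growth is absent at the de~Sitter solution itself, where $A\xi$ is null and $\kappa=0$.
\end{rem}

\appendix

\section{Differential geometry formulas}\label{DG}

For any metric, with $\Lf(h)$ here a curvature term,
\begin{equation}\label{Ricvar}
\Ric'h=-\tfrac12\Box h+\delta^*\beta h+\Lf(h),\qquad 2\beta\delta^*V=\Box V+\Ric(V,\cdot).
\end{equation}
In dimension $n$, the conformal variation of the Ricci tensor is
\begin{equation}\label{conf}
\Ric'(-2z\gamma)=(n-2)D^2z+(\Box z)\gamma .
\end{equation}
On a timelike hypersurface, the Gauss and Codazzi equations give
\begin{equation}\label{GC}
2\Ric(g)(\nu,\nu)-R(g)=H^2-|K|^2-R(\gamma),\qquad \Ric(g)(\nu,\cdot)^\top=\Div K-dH .
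\end{equation}
With $\omega=h(\nu,\cdot)^\top$, we have
\begin{align}
K'h&=\tfrac12\nu h^\top-\delta^*\omega+\Lf(h),\label{Kvar}\\
(\beta h)(\nu)&=\tfrac12\nu\bigl(h(\nu,\nu)\bigr)-\tfrac12\tr(\nu h^\top)+\Div\omega+\Lf(h),\label{Vnor}\\
(\beta h)^\top&=\nu\omega+\beta h^\top-\tfrac12d\bigl(h(\nu,\nu)\bigr)+\Lf(h).\label{Vtan}
\end{align}
Finally, if $X=\zeta\nu+Z$ on the hypersurface, with $Z$ tangent to it, then
\begin{equation}\label{normalvar}
(\Ld_Xg)^\top=2\zeta K+\Ld_Z\gamma,\qquad K'(\Ld_Xg)=-D^2\zeta+\Ld_ZK+\Lf(\zeta).
\end{equation}

\section{Linear wave equations}\label{LWE}

Let the metrics $g_i$ and $\gamma$ be as in Section \ref{collar}, let $A$ satisfy \eqref{ng} at all times, and let $B^a$ be as in \eqref{matter}. The bulk unknowns are $h_i=(u_i,p_i,w_i)$, where $u_i$ is bundle valued, $p_i$ is a scalar and $w_i$ takes values in $T^*S$. The brane unknowns are scalars $\zeta_i$ and bundle valued fields $y$ and $v$. Set $U=(h,y,\zeta,v)$ and
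\[
\Zc=(h,\nu u,y,Dy,\zeta,d\zeta,v).
\]
For constants $c,\epsilon>0$, we consider the system
\begin{align}
\Box h_i&=\Lf(h_i,\partial h_i)+f_1,\label{L1}\\
u_i&=\Lf(y,\zeta)+f_2,\label{L2}\\
(\nu_i+c\tau)p_i&=\epsilon\Div_Sw_i+\Lf(\Zc)+f_3,\label{L3}\\
\nu_iw_i&=-d_Sp_i-2b_i^{-1}\sum_j(A_{ij}d\zeta_j)^S+\Lf(h,y,\zeta)+f_4,\label{L4}\\
\sum_jA_{ij}^{ab}D_aD_b\zeta_j&=-\sum_jA_{ij}^{ab}D_aw_{jb}+\Lf(\Zc,dp)+f_5,\label{L5}\\
\Box y&=\Lf(\Zc,dp)+f_6,\label{L6}\\
B^aD_av&=\Lf(\Zc)+f_7.\label{L7}
\end{align}
Equation \eqref{L1} holds in $\Omega_T$, with $\Box$ acting separately on $u_i$, $p_i$ and $w_i$. The other equations hold on $\Gamma_T$, and $dp$ is the differential along $\Gamma_T$. In this appendix, the coefficients of $\Lf$ are arbitrary smooth functions. All coefficients are given for $-T_0\leq t\leq T$, and $\mathsf a_s$ denotes one plus their $C^s$ norm. We allow $v$, or $(w,\zeta)$, or $(p,w,\zeta)$ to be absent together with their equations.

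\begin{thm}\label{LWthm}
There is an $\epsilon_0>0$, which depends only on the metrics $g_i$ and is uniform in a $C^1$ neighborhood of them, with the following property. If $0<\epsilon\leq\epsilon_0$, then for every retarded $f=(f_1,\dots,f_7)$ the system \eqref{L1}--\eqref{L7} has a unique retarded solution, and
\begin{equation}\label{tame}
|U|_s\leq C_s\bigl(|f|_{s+n+2}+\mathsf a_{s+n+2}|f|_{n+2}\bigr),\qquad s\geq0 .
\end{equation}
The constant $C_s$ depends on $s$, $c$, $\epsilon$, $\mathsf a_2$ and the constants in the positivity assumptions, but not on $T$.
\end{thm}
\begin{proof}
For $\theta,\delta\in[0,1]$, let $P_{\theta,\delta}U=f$ be the system obtained by multiplying all terms on the right hand sides, except $f$, by $\theta$, and by replacing $\nu_iw_i$ with $(\nu_i+\delta\tau)w_i$. We first estimate retarded solutions, uniformly in $\theta$ and $\delta$. Extend $f_4$ to a retarded field on $\Omega_T$ in any way, and put
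\begin{align*}
\mathsf e(t)&=\|(h,\partial h)\|^2_{L^2(\Omega(t))}+\|(y,Dy,\zeta,d\zeta,v)\|^2_{L^2(\Gamma(t))},\\
\mathsf f(t)&=\|f_1\|^2_{L^2(\Omega_t)}+\|f_2\|^2_{H^1(\Gamma_t)}+\|f_4\|^2_{H^1(\Omega_t)}+\|(f_3,f_5,f_6,f_7)\|^2,\\
\mathsf R(t)&=\mathsf f(t)+\int_0^t\mathsf e .
\end{align*}
Here and below, $\|\cdot\|$ without a subscript is the norm of $L^2(\Gamma_t)$. We write $a\approx a'$ if, for every $\eta>0$,
\[
|a-a'|\leq\eta\bigl(\mathsf e(t)+\|\tau p\|^2\bigr)+C_\eta\mathsf R(t).
\]
Integration in time and the trace inequality give
\begin{equation}\label{tr}
\|h\|^2_{L^2(\Omega(t))}+\|(y,\zeta)\|^2_{L^2(\Gamma(t))}+\|h\|^2\leq C\mathsf R,\qquad \|h\|^2_{L^2(\Gamma(t))}\approx0 .
\end{equation}

\step{Multiplier identities}
Let $F$ be one of $u_i$, $p_i$, $w_i$, where $w_i$ is measured with the metric induced on the level sets of $(t,r)$. Contract the stress-energy tensor of $F$ with $\tau$ and with $\nu_i$, and integrate the divergence over $\Omega_t$. This gives
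\begin{gather}
E[F]=\int_{\Gamma_t}\langle\nu F,\tau F\rangle+O(\mathsf R),\label{m1}\\
\bigl|\,\|\nu F\|^2+\|\tau F\|^2-\|\nabla_SF\|^2\bigr|\leq C\bigl(E[F]+\mathsf R\bigr),\label{m2}
\end{gather}
where the energy $E[F]$ is comparable to $\|\partial F\|^2_{L^2(\Omega(t))}$, and $\nabla_S$ is the derivative along $\Gamma(t)$. By \eqref{L2}, we have $\|u\|^2_{H^1(\Gamma_t)}\leq C\mathsf R$. Applying \eqref{m1} and \eqref{m2} to $u_i$ then yields
\begin{equation}\label{Zest}
E[u_i]+\|\Zc\|^2\leq C\mathsf R .
\end{equation}
The usual energy estimate for \eqref{L7} now gives $\|v\|^2_{L^2(\Gamma(t))}\leq C\mathsf R$.

\step{Antisymmetric boundary terms}
Let $F$ and $F'$ be retarded functions, and let $Z$ be tangent to $\Gamma$. The divergence theorem, applied to $F\bigl((\tau F')Z-(ZF')\tau\bigr)$, gives
\begin{equation}\label{null}
\int_{\Gamma_t}(ZF\,\tau F'-\tau F\,ZF')=-\int_{\Gamma(t)}F\,Z^SF'+\int_{\Gamma_t}F\,\tilde ZF',
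\end{equation}
where $Z^S=Z+\gamma(Z,\tau)\tau$, and $\tilde Z$ is a vector field tangent to $\Gamma$ that is built from $Z$, $\tau$ and their first derivatives. We apply this to bundle valued fields by means of local frames and a partition of unity.

If $F$ is a component of $h$ and $F'$ is a component of $(y,\zeta)$, the right hand side of \eqref{null} is $\approx0$ by \eqref{tr}. In particular, $\int Zp\,\tau F'\approx\int\tau p\,ZF'\approx0$. The terms $\Lf(dp)$ are therefore harmless in the energy identities for \eqref{L5} and \eqref{L6}, and we obtain
\begin{equation}\label{brane}
\|Dy\|^2_{L^2(\Gamma(t))}\approx0,\qquad E_A\approx\theta\sum_{i,j}\int_{\Gamma_t}A_{ij}^{ab}D_aw_{jb}\,\tau\zeta_i\approx\theta I,
\end{equation}
where
\begin{gather*}
I=\sum_{i,j}\int_{\Gamma_t}A_{ij}(d\zeta_i,\tau w_j),\\
E_A=\frac12\sum_{i,j}\int_{\Gamma(t)}\bigl(-A_{ij}(\tau,\tau)\,\tau\zeta_i\,\tau\zeta_j+A_{ij}(d_S\zeta_i,d_S\zeta_j)\bigr).
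\end{gather*}
By \eqref{ng} and G\aa rding's inequality, $\|d\zeta\|^2_{L^2(\Gamma(t))}\leq CE_A+C'\mathsf R$.

If $F$ and $F'$ are bulk functions and $Z$ is tangent to $\Gamma(t)$, then
\begin{equation}\label{half}
\Bigl|\int_{\Gamma(t)}F\,ZF'\Bigr|\leq C\|Z\|_{C^1}\|F\|_{H^1(\Omega(t))}\|F'\|_{H^1(\Omega(t))}.
\end{equation}
To see this, write the left hand side as the integral of an $r$-derivative over $\Omega(t)$, and integrate by parts along $Z$ in the term $F\,Z\partial_rF'$. The same argument on $\Omega_t$, with $\tau$ in place of $Z$, shows that
\begin{equation}\label{neu}
\int_{\Gamma_t}\langle F,\tau w_i\rangle\approx0\quad\text{if $F$ is retarded and }\|F\|^2_{H^1(\Omega_t)}\leq C\mathsf R .
\end{equation}
This applies to the last two terms of \eqref{L4}, once $y$ and $\zeta$ are extended by means of $\varrho$.

Next, we use \eqref{null} with $F$ a component of $w_i$ and $F'=p_i$. We split $\tilde Z$ into a multiple of $\tau$ and a part tangent to $\Gamma(t)$. The first contribution is $\approx0$ by \eqref{tr}, and the second is $O(\mathsf R)$ by \eqref{half}. Thus
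\begin{equation}\label{pw}
\int_{\Gamma_t}\bigl(\Div_Sw_i\,\tau p_i-\langle\tau w_i,d_Sp_i\rangle\bigr)\approx-\int_{\Gamma(t)}\langle w_i,d_Sp_i\rangle .
\end{equation}

\step{The energy estimate}
Insert the boundary conditions \eqref{L3} and \eqref{L4} into \eqref{m1}. Multiply the identity for $w_i$ by $b_i$ and the one for $p_i$ by $b_i/\epsilon$, and sum. By \eqref{Zest}, \eqref{neu}, \eqref{pw} and the symmetry of $A$,
\[
\sum_ib_i\Bigl(E[w_i]+\frac1\epsilon E[p_i]+\delta\|\tau w_i\|^2+\frac c\epsilon\|\tau p_i\|^2\Bigr)\approx-2\theta I-\theta\sum_ib_i\int_{\Gamma(t)}\langle w_i,d_Sp_i\rangle .
\]
Adding $2E_A$ cancels $I$, by \eqref{brane}. By \eqref{half} and \eqref{tr}, the last integral is bounded by
\[
\tfrac12E[w_i]+C_1E[p_i]+C\mathsf R,
\]
where $C_1$ depends only on $C^1$ bounds for the geometry. We choose $\epsilon_0$ so that $2C_1\epsilon_0\leq1$ and $8n\epsilon_0^2\leq1$. Collecting the estimates for all the fields, taking $\eta$ small and applying Gronwall's inequality, we arrive at
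\begin{equation}\label{basic}
\mathsf e(t)+\|\nu u\|^2+\|\tau p\|^2+\delta\|\tau w\|^2\leq C\mathsf f(t).
\end{equation}
This implies uniqueness.

For $\delta>0$, there are two improvements, with constants that depend on $\delta$. First, $\int\langle f_4,\tau w\rangle$ can be absorbed by $\delta\|\tau w\|^2$, so $f_4$ may be measured in $L^2(\Gamma_t)$ in the definition of $\mathsf f$. Second, \eqref{m2} and the boundary conditions give
\[
\|d_Sp_i\|^2\leq2n\epsilon^2\|\nabla_Sw_i\|^2+C_\delta\mathsf f,\qquad \|\nabla_Sw_i\|^2\leq2\|d_Sp_i\|^2+C_\delta\mathsf f .
\]
Since $4n\epsilon^2\leq\frac12$, these bound the spatial derivatives, and the boundary conditions then bound the normal ones. Hence
\begin{equation}\label{bs}
\|\partial h\|^2\leq C_\delta\mathsf f(t).
\end{equation}

\step{Higher derivatives}
Let
\[
\mathsf N_k(t)=\|h\|_{H^{k+1}(\Omega_t)}+\|(y,\zeta)\|_{H^{k+1}(\Gamma_t)}+\|v\|_{H^k(\Gamma_t)}.
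\]
Apply to the system a product $Z^I$ of at most $k$ derivatives, taken from $\partial_t$ and a finite family of vector fields that spans $TS$. Then $Z^IU$ solves the same system, with sources $Z^If$ plus commutators. These commutators contain
\begin{itemize}
\item in \eqref{L1}, at most $k+1$ derivatives of $h$;
\item in \eqref{L2} and \eqref{L4}, at most $k$ derivatives of $(h,y,\zeta)$;
\item in the other equations, at most $k$ derivatives of $(h,v)$ and at most $k+1$ derivatives of $(y,\zeta)$.
\end{itemize}
The commutator in \eqref{L4} is thus the trace of a bulk field that can be estimated in $H^1(\Omega_t)$. By the trace and interpolation inequalities, the contribution of all commutators to $\mathsf f^{1/2}$ is at most
\[
C\sum_{j=0}^k\mathsf a_{j+2}\mathsf N_{k-j}\leq C_k(\mathsf N_k+\mathsf a_{k+2}\mathsf N_0).
\]

Since the level sets of $r$ are timelike, \eqref{L1} can be solved for $\partial_r^2h_i$. By induction on the number of $r$-derivatives, for $k\geq1$,
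\[
\|h\|_{H^{k+1}}\leq C_k\Bigl(\sum_{|I|\leq k}\|Z^Ih\|_{H^1}+\|f_1\|_{H^{k-1}}+\|h\|_{H^k}+\mathsf a_{k+2}\|h\|_{H^1}\Bigr)
\]
on $\Omega_t$, and $\|h\|_{H^k}$ can be absorbed by interpolation. Integrating \eqref{basic} for the $Z^IU$ in time, we deduce that
\[
\mathsf N_k(t)^2\leq C_k\Bigl(\int_0^t\mathsf N_k^2+|f|_{k+1}^2+\mathsf a_{k+2}^2|f|_1^2\Bigr).
\]
The Gronwall and Sobolev inequalities now give \eqref{tame}, uniformly in $\theta$ and $\delta$.

For $\delta>0$, the same argument and \eqref{bs} give
\begin{equation}\label{bsk}
\mathsf N_k(T)+\|(h,\partial h)\|_{H^k(\Gamma_T)}\leq C_{k,\delta}\|P_{\theta,\delta}U\|_{\mathcal Y_k}.
\end{equation}
Here $\mathcal Y_k$ is the completion of the retarded sources in the norm that measures $f_1$ in $H^k(\Omega_T)$, $f_2$ in $H^{k+1}(\Gamma_T)$ and the other components in $H^k(\Gamma_T)$.

\step{Existence}
Fix $\delta>0$ and $k$. For $\theta=0$, the system decouples into problems of the type (S2) and Cauchy problems on $\Gamma$. Hence $P_{0,\delta}$ maps the retarded fields onto the retarded sources. By \eqref{bsk},
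\[
\|(P_{\theta',\delta}-P_{\theta,\delta})U\|_{\mathcal Y_k}\leq C|\theta'-\theta|\,\|P_{\theta,\delta}U\|_{\mathcal Y_k},
\]
with $C$ independent of $\theta$ and $\theta'$. Suppose $P_{\theta,\delta}$ has dense range in $\mathcal Y_k$ and $C|\theta'-\theta|\leq\frac12$. Then every unit vector of $\mathcal Y_k$ lies within the distance $\frac12$ of the range of $P_{\theta',\delta}$, and this range is dense by Riesz's lemma. After finitely many steps, we see that $P_{1,\delta}$ has dense range in $\mathcal Y_k$.

Given a retarded $f$, we can thus choose retarded fields $U_k$ with $\|P_{1,\delta}U_k-f\|_{\mathcal Y_k}\leq2^{-k}$. By \eqref{bsk}, they converge in $C^\infty$ to a solution of $P_{1,\delta}U=f$. These solutions obey \eqref{tame} uniformly in $\delta$. As $\delta\to0$, a subsequence therefore converges in $C^\infty$ to a solution of \eqref{L1}--\eqref{L7}.
\end{proof}

\end{document}
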